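# Sharp bounds for normal variation and triangle normals in terms of local feature size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p,q$ lie on a compact submanifold of $\mathbb R^d$, with $|p-q|\le\delta\,\mathrm{lfs}(p)$ and $\delta<1$. For hypersurfaces we prove that the normals at $p$ and $q$ differ by at most $\arcsin\delta$, and that this is attained for every $\delta$ when $d\ge3$. This disproves a sharpness conjecture of Khoury and Shewchuk. In higher codimension we prove an elliptic-integral bound that is smaller than even their hypersurface bound and is optimal through third order. We also show that the worst normal error over an inscribed triangle of circumradius at most $\kappa\,\mathrm{lfs}$ is $2\kappa+O(\kappa^2)$. The previous leading constant was about $3.57$.

## 1. Introduction

Let $\Sigma\subset\mathbb R^d$ be a compact $k$-manifold without boundary, of class $C^\infty$ unless stated otherwise. Its *medial axis* $M$ is the closure of the set of points with more than one nearest point on $\Sigma$. For $y\notin M$, write $\tilde y$ for the nearest point. The *local feature size* is $\mathrm{lfs}(p)=\operatorname{dist}(p,M)$.

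The linear tangent and normal spaces at $p$ are $T_p$ and $N_p$. For a hypersurface, $n_p$ is the outward unit normal. If $\dim U\le\dim V$, then $\angle(U,V)$ is the largest angle that a vector of $U$ makes with $V$. In particular $\angle(T_p,T_q)=\angle(N_p,N_q)$.

For $0<\delta<1$, define the worst-case *normal variation*
$$\Theta_{k,d}(\delta)=\sup\{\angle(T_p,T_q):\ \Sigma\subset\mathbb R^d,\ \dim\Sigma=k,\ |p-q|\le\delta\,\mathrm{lfs}(p)\}.$$

### Previous results

Amenta and Dey [1] proved $\angle(n_p,n_q)\le-\ln(1-\delta)$ for surfaces in $\mathbb R^3$. The best previous bounds in terms of $\delta$ that we know are those of Khoury and Shewchuk [6, Lemmas 5 and 6]:
$$\eta_1(\delta)=\arccos\Big(1-\frac{\delta^2}{2\sqrt{1-\delta^2}}\Big)=\delta+\tfrac7{24}\delta^3+\cdots\qquad\text{(codimension 1)},$$
$$\eta_2(\delta)=\arccos\sqrt{1-\frac{\delta^2}{\sqrt{1-\delta^2}}}=\delta+\tfrac5{12}\delta^3+\cdots\qquad\text{(any codimension)}.$$
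They conjectured that $\eta_1$ is sharp, and thought it very unlikely to hold in higher codimension. It is still the bound used in recent sampling theory [10]. If $\mathrm{lfs}(p)$ is replaced by the reach, its minimum over $\Sigma$, then the optimal bound $2\arcsin(\delta/2)$ is known [2, 9]. That hypothesis is stronger, and the answer here is different.

For a triangle $\tau$ with vertices on $\Sigma$ and circumradius $R$, consider the condition
$$R\le\kappa\,\mathrm{lfs}(v)\quad\text{at each vertex }v.\tag{1}$$
The Extended Triangle Normal Lemma [6, Lemma 9] bounds $\angle(\tau,T_{\tilde x})$, for all $x\in\tau$, by
$$\max\Big\{\eta(\sqrt2\kappa)+\arcsin\big(\kappa\cot\tfrac\phi2\big),\ \eta(2\kappa)+\arcsin\big(\kappa\cot(\tfrac\pi4-\tfrac\phi4)\big)\Big\}.\tag{2}$$
Here $\eta$ is $\eta_1$ or $\eta_2$, and $\phi\in(0,\pi/3]$ is free. For small $\kappa$ and the best $\phi$, this is about $3.57\kappa$.

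### New results

Put
$$\eta_*(\delta)=\int_0^\delta\frac{dt}{\sqrt{(1-t^2)(1-t^2/4)}}=\delta+\tfrac5{24}\delta^3+O(\delta^5).$$

**Theorem 1 (normal variation).** Let $0<\delta<1$.

**(a)** On a hypersurface, even one of class only $C^{1,1}$, the condition $|p-q|\le\delta\,\mathrm{lfs}(p)$ implies $\angle(n_p,n_q)\le\arcsin\delta$. For every $d\ge3$ and every $\delta$, a compact $C^\infty$ hypersurface attains equality. Thus
$$\Theta_{d-1,d}(\delta)=\arcsin\delta.$$

**(b)** For $2\le k\le d-2$,
$$\arcsin\delta\le\Theta_{k,d}(\delta)\le\eta_*(\delta),\qquad \Theta_{k,d}(\delta)=\delta+\tfrac5{24}\delta^3+o(\delta^3)\quad(\delta\to0).$$

**(c)** For curves, $\Theta_{1,d}(\delta)=2\arcsin(\delta/2)$.

Part (c) is elementary and is included for completeness.

We have $\arcsin\delta<\eta_*<\eta_1\le\eta_2$ wherever these are defined. Indeed, with $w=\delta/(2(1-\delta^2)^{1/4})$ we have $\eta_1=2\arcsin w$ and $\eta_2=\arcsin 2w$. Since $w>\delta/2$ and $2w'=(1-\delta^2/2)(1-\delta^2)^{-5/4}>(1-\delta^2)^{-1/2}$, it follows that $\eta_1'>\eta_*'$.

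So $\eta_1$ is never sharp, and it does hold in every codimension. Where $\eta_1$ reaches $90^\circ$, the true value for hypersurfaces is about $65.5^\circ$. Where $\eta_2$ reaches $90^\circ$, $\eta_*$ is about $53.4^\circ$. Since $\frac5{24}>\frac16$, higher codimension is nevertheless strictly worse than codimension one for small $\delta$.

We do not determine $\Theta_{k,d}$ exactly in case (b). The two bounds differ by a factor of at most $\frac2\pi\int_0^{\pi/2}(1-\frac14\sin^2\psi)^{-1/2}d\psi<1.074$, as the substitution $t=\sin\psi$ shows.

**Theorem 2 (triangle normals).** Let $k\ge2$. Let $\tau$ be a nondegenerate triangle with vertices on $\Sigma$, circumradius $R$ and longest edge length $h$. Let $x\in\tau\setminus M$ and $\theta=\angle(\tau,T_{\tilde x})$.

**(a)** If $\Sigma$ is a hypersurface and $\tau\cap M=\emptyset$, then
$$\sin\theta\le\frac{R+h/2}{\operatorname{dist}(\tau,M)}.$$
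In particular, on a hypersurface, (1) with $\kappa<1$ implies $\sin\theta\le2\kappa/\sqrt{1-\kappa^2}$.

**(b)** In any codimension, if $L=\mathrm{lfs}(\tilde x)$ and $h\le L/2$, then
$$\sin\theta\le\frac{R+h/2}{L\,(1-3h^2/L^2)}.$$

**(c)** For all $2\le k<d$, the supremum of $\theta$ under (1) is $2\kappa+O(\kappa^2)$. So the constant $2$ is optimal.

The bound in (a) is smaller than (2) whenever (2) is below $90^\circ$; see Section 6.

## 2. Preliminaries

For a unit normal $u$ at $x$, let $A_u$ be the shape operator, so that $A_uv\cdot v=u\cdot\mathrm{II}(v,v)$. We use two results of Federer [5, Theorem 4.8(4), (6)].

- The map $y\mapsto\tilde y$ is continuous off $M$.
- If $t_0=\sup\{t: x\text{ is the unique nearest point to }x+tu\}$ is positive and finite, then $x+t_0u\in M$.

For a compact $C^{1,1}$ manifold, $t_0$ is always positive.

**Lemma 3.** Suppose the segment $\{x+tu:|t-s|<\rho\}$ misses $M$ and contains a point whose nearest point is $x$. Then $x$ is a nearest point for every point of the closed segment. If $\Sigma$ is smooth, then moreover $I-sA_u$ is positive definite and
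$$\|A_u(I-sA_u)^{-1}\|\le1/\rho .$$

*Proof.* The first claim is Federer's second result, applied to $\pm u$. The Hessian at $x$ of $\frac12|\cdot-(x+tu)|^2$ on $\Sigma$ is $I-tA_u$, so this operator is positive semidefinite for $|t-s|\le\rho$. Hence every eigenvalue $\alpha$ of $A_u$ satisfies
$$1-s\alpha\ge\rho|\alpha|.\tag{3}$$
The remaining claims follow. ∎

Normalize so that $p=0$ and $\mathrm{lfs}(p)=1$. The open unit ball $F$ then misses $M$. As in [6], we use the chords that normal lines cut from $F$. For $x\in\Sigma\cap F$ and a unit vector $u\in N_x$, put
$$\sigma=x\cdot u,\qquad m=\sqrt{|x|^2-\sigma^2},\qquad\rho=\sqrt{1-m^2}.$$
The chord is $\{x+tu:|t+\sigma|<\rho\}$, so Lemma 3 applies with $s=-\sigma$. Write $x=x^T+x^N$ with $x^T\in T_x$ and $x^N\in N_x$. Let $P_V$ denote orthogonal projection onto $V$.

**Lemma 4.** With this notation,
$$|P_{N_p}x|\le\tfrac12|x|^2,\qquad|x^N|\le\tfrac12|x|^2,\qquad\|A_u\|\le\frac1{1-|x|^2}.$$

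*Proof.* For every unit $\nu\in N_p$, Lemma 3 gives $|x-\nu|\ge1$. This is the first inequality.

One endpoint of the chord is at distance $\rho+|\sigma|$ from its nearest point $x$, and at distance $1$ from $p$. So $\rho+|\sigma|\le1$. Squaring $\rho\le1-|\sigma|$ gives $2|\sigma|\le|x|^2$ for every $u$, which is the second inequality.

Finally, (3) gives $|\alpha|\le1/(\rho-|\sigma|)=(\rho+|\sigma|)/(1-|x|^2)$, which proves the third. ∎

## 3. The upper bounds in Theorem 1

We keep this normalization. The bounds increase with $\delta$, so we may assume $|q|=\delta$.

### Hypersurfaces

Let $f$ be the signed distance to $\Sigma$, positive outside. It is $1$-Lipschitz. The field $n(y)=n_{\tilde y}$ is continuous on $F$. By Lemma 3, along the chord of $F$ through $y$ in direction $n(y)$, the field $n$ is constant and $f$ has slope $1$.

Write $n=n(y)$ and $n'=n(y')$, and suppose the four points $y\pm\ell n$, $y'\pm\ell n'$ lie in $F$, with $\ell>0$. Then
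$$\begin{aligned}4\ell&=[f(y+\ell n)-f(y'-\ell n')]+[f(y'+\ell n')-f(y-\ell n)]\\&\le|\ell(n+n')+(y-y')|+|\ell(n+n')-(y-y')|\\&\le2\sqrt{\ell^2|n+n'|^2+|y-y'|^2}.\end{aligned}$$
Since $|n+n'|^2=4-|n-n'|^2$, this says
$$\ell\,|n-n'|\le|y-y'|.\tag{4}$$
Estimates of this kind are standard for transport rays [3].

Fix $c>1$. The set
$$Y=\{y:\ |y|\le\delta,\ \angle(n(y),n_q)\le c(\arcsin\delta-\arcsin|y|)\}$$
is compact and contains $q$. Choose $y\in Y$ of least norm. The midpoint of the chord through $y$ also belongs to $Y$, so $y$ is that midpoint. The chord therefore extends a distance $\sqrt{1-|y|^2}$ on each side of $y$.

Suppose $y\ne0$, and let $y'=(1-\varepsilon)y$. By continuity of $n$, we can apply (4) with $\ell\to\sqrt{1-|y|^2}$ as $\varepsilon\downarrow0$. Thus
$$\angle(n(y'),n(y))\le(1+o(1))\frac{\varepsilon|y|}{\sqrt{1-|y|^2}}\le c(\arcsin|y|-\arcsin|y'|)$$
for small $\varepsilon$. Then $y'\in Y$, contradicting minimality. Hence $0\in Y$. Letting $c\downarrow1$ gives $\angle(n_p,n_q)\le\arcsin\delta$.

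### Arbitrary codimension

By Lemma 4, $x^T\neq0$ on $(\Sigma\cap F)\setminus\{0\}$. On the unit normal bundle over this set, consider the smooth system
$$\dot x=-(I+\sigma A_u)^{-1}\frac{x^T}{|x^T|},\qquad\dot u=-A_u\dot x.$$
The second equation is parallel transport in the normal bundle, so $u$ remains a unit normal. Start at $x=q$ with any unit $u\in N_q$.

By Lemma 3, $I+\sigma A_u$ is positive definite, so $|x|$ decreases. The same lemma gives
$$|\dot u|\le(1-m^2)^{-1/2}.\tag{5}$$
Since $\dot\sigma=-x^T\cdot A_u\dot x$, we also have
$$m\dot m=x\cdot\dot x-\sigma\dot\sigma=x^T\cdot(I+\sigma A_u)\dot x=-|x^T|.$$

Let $j=\sqrt{|x^N|^2-\sigma^2}$, so that $m^2=|x^T|^2+j^2$. Lemma 4 says $2|x^N|-|x^N|^2\le|x^T|^2$. As $j\le|x^N|\le1$, it follows that $2j-j^2\le|x^T|^2$, that is, $j\le m^2/2$. Therefore $|x^T|^2\ge m^2-m^4/4$, and
$$-\dot m\ge\sqrt{1-m^2/4}.\tag{6}$$

By (6), the maximal forward solution has finite lifetime, so it eventually leaves every compact subset of its domain. Since $|x|$ decreases, this forces $x\to0$. By (5) and (6), the path of $u$ on the unit sphere has length at most $\eta_*(m(0))\le\eta_*(\delta)$. So $u$ converges, and its limit lies in $N_p$. Every unit vector of $N_q$ is thus within angle $\eta_*(\delta)$ of $N_p$, as required.

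### Curves

By the first two inequalities of Lemma 4, the line $pq$ makes an angle of at most $\arcsin(\delta/2)$ with each of the lines $T_p$ and $T_q$. So $\angle(T_p,T_q)\le2\arcsin(\delta/2)$. A unit circle gives equality. This proves Theorem 1(c).

## 4. An extremal hypersurface

**Proposition 5.** Let $d\ge3$ and $0<t_0<\pi/2$. There is a compact smooth hypersurface whose medial axis misses $F$ and which, for every $|t|\le t_0$, contains the point $(\sin t)e_1$ with normal $(\sin t)e_2+(\cos t)e_3$.

Taking $t_0=\arcsin\delta$, $p=0$ and $q=\delta e_1$ completes Theorem 1(a). The inclusion $\mathbb R^{k+1}\subset\mathbb R^d$ does not change local feature size, so we also get $\Theta_{k,d}(\delta)\ge\arcsin\delta$ for all $k\ge2$.

The hypersurface will be an envelope of spheres centred on $\partial F$. Fix $t_1\in(t_0,\pi/2)$ and let $J=(-t_1,t_1)$. Write $S=\sin t$, $C=\cos t$, and
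$$n=Se_2+Ce_3,\qquad w=Ce_2-Se_3,\qquad z(t)=Se_1+Cn.$$
The frame $e_1,w,n$ is orthonormal, $|z|=1$, and
$$z'=Ce_1+Cw-Sn,\qquad z''=-Se_1-2Sw-2Cn.$$
Define $g(y,t)=|y-z(t)|-\cos t$.

**Lemma 6.**

(i) For each $y$, the set $\{t\in J:g(y,t)\le0\}$ is an interval, possibly empty.

(ii) There is a constant $K$ such that $g_{tt}+K|g_t|>0$ whenever $t\in J$, $y\ne z(t)$, and either $y\in F$ or $g(y,t)\le0$.

*Proof.* (i) With $s=\sin t$, the function $g$ has the sign of
$$\Phi(s)=|y-z|^2-C^2=|y|^2+s^2-2y_1s-2y_2s\sqrt{1-s^2}-2y_3(1-s^2).$$
Here $\Phi(\pm1)\ge0$, and $\Phi'''=6y_2(1-s^2)^{-5/2}$ does not change sign.

Suppose $-1<s_1<s_2<s_3<1$ and $\Phi(s_1),\Phi(s_3)\le0<\Phi(s_2)$. Then the third divided difference of $\Phi$ is negative on $(-1,s_1,s_2,s_3)$ and positive on $(s_1,s_2,s_3,1)$. This forces $\Phi'''$ to change sign, a contradiction.

(ii) Write $y=z+\lambda v$ with $\lambda>0$ and $|v|=1$. Then
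$$g_t=S-v\cdot z',\qquad g_{tt}=\frac{|z'|^2-(v\cdot z')^2}{\lambda}-v\cdot z''+C.\tag{7}$$
The hypothesis says that $\lambda<-2v\cdot z$ or $\lambda\le C$.

First suppose $g_t=0$. Let $a,b,-c$ be the components of $v$ along $e_1,w,n$. Then $C(a+b)=S(1-c)$, and eliminating $b$ gives
$$g_{tt}=\frac{2C^2}\lambda-C-Sa+\frac{2(1-c)}C.$$
This is positive in both cases:

- If $\lambda<-2v\cdot z=2(Cc-Sa)$, then $0<\lambda<2(C-Sa)$. So $2C^2/\lambda>C^2/(C-Sa)\ge C+Sa$.
- If $\lambda\le C$, then $2(1-c)\ge1-c^2\ge a^2$ gives $g_{tt}\ge C-|a|+a^2/C>0$.

For general $v$, let $H(v,t)$ be the expression for $g_{tt}$ in (7) evaluated at $\lambda=\max(C,-2v\cdot z)$. Then $g_{tt}\ge H$. By the case just treated and continuity, $H\ge0$ when $v\cdot z'=S$.

Since $C\ge\cos t_1$, the function $H$ is Lipschitz in $v$, uniformly in $t$. Also $|z'|\ge1$ and $|S|\le\sin t_1<1$. Rotating $v$ towards or away from $z'$ therefore yields a unit vector $v_0$ with $v_0\cdot z'=S$ and $|v-v_0|\le K_1|S-v\cdot z'|$, where $K_1$ depends only on $t_1$. Hence $H\ge-K_2|g_t|$ for some constant $K_2$. Any $K>K_2$ works. ∎

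*Proof of Proposition 5.* Enlarge $K$ so that $K\cos t_1\ge2$. Choose a smooth even function $\beta\ge0$ on $J$ that vanishes on $[-t_0,t_0]$, tends to infinity at $\pm t_1$, and satisfies $\beta''\ge K|\beta'|$. For example, for $t\ge0$ take $\beta'=e^{Kt}\psi(t)$, where $\psi$ is smooth, nondecreasing, zero on $[0,t_0]$ and not integrable at $t_1$. Integration gives $|\beta'|\ge K\beta$. Set
$$G=g+\beta,\qquad f(y)=\min_{t\in J}G(y,t),\qquad\Sigma=f^{-1}(0).$$
The function $f$ is $1$-Lipschitz and $f(y)\ge|y|-2$, so $\Sigma$ is compact. Under the hypotheses of Lemma 6(ii),
$$G_t=0\ \Longrightarrow\ G_{tt}\ge g_{tt}+K|g_t|>0.\tag{8}$$

*Smoothness.* Let $x\in\Sigma$, and let $t$ minimize $G(x,\cdot)$. Then $g(x,t)\le0$.

We claim $x\ne z(t)$. Otherwise $\beta(t)=C$, so $|S+\beta'|\ge KC\ge2>|z'|$. The one-sided derivatives $S+\beta'\pm|z'|$ of $G(x,\cdot)$ would then be both positive or both negative, which is impossible at a minimum.

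The minimizer is unique. Between two minimizers we would have $g\le0$ by Lemma 6(i), and $G(x,\cdot)$ would have an interior local maximum. By (8), this cannot happen where $x\neq z(t)$. Nor can it happen where $x=z(t)$, since the derivative jumps upwards there.

The unique minimum is nondegenerate by (8). By the implicit function theorem, $f$ is smooth near $x$. With $r=C-\beta(t)>0$ and $v=(x-z(t))/r$, we have
$$\nabla f(x)=v,\qquad D^2f(x)=\frac{I-vv^{\mathsf T}}r-\frac{G_{yt}G_{yt}^{\mathsf T}}{G_{tt}}.$$
So $\Sigma$ is a smooth hypersurface. Since $d\ge3$, some unit tangent vector $\xi$ is orthogonal to $G_{yt}$, and for it $A_v\xi\cdot\xi=-1/r$.

*The medial axis.* Let $y\in F$. The function $G(y,\cdot)$ is smooth, and by (8) it has exactly one critical point $t(y)$.

Let $x$ be any nearest point to $y$ on $\Sigma$, with $t,r,v,\xi$ as above. Then $y=z(t)+\lambda v$ for some real $\lambda$. The operator $I-(\lambda-r)A_v$ is positive semidefinite, and testing it on $\xi$ gives $\lambda\ge0$. As $|y|<|z(t)|$, in fact $\lambda>0$.

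By (7), $G_t(y,t)=G_t(x,t)=0$. So $t=t(y)$, and
$$x=z(t)+(\cos t-\beta(t))\frac{y-z(t)}{|y-z(t)|}$$
is determined by $y$. Every point of the open set $F$ thus has a unique nearest point, and $F\cap M=\emptyset$.

*The prescribed normals.* For $|t|\le t_0$, the point $y=Se_1=z(t)-Cn$ lies in $F$ and satisfies $G(y,t)=G_t(y,t)=0$. So $t=t(y)$, $f(y)=0$, and $\nabla f(y)=-n$. ∎

## 5. The coefficient 5/24 is optimal

We perturb a complex parabola. Identify $\mathbb R^2$ with $\mathbb C$. A dot denotes the real inner product, and juxtaposition denotes complex multiplication. For $z=x+iy$ and $|v|=1$, put
$$Q(z)=\tfrac18x^4-\tfrac54x^2y^2+i\big(\tfrac23x^3y-xy^3\big),\qquad B(z,v)=2|z|^2-\tfrac12z^2\cdot v^2 .$$
With $v=C+iS$, direct expansion gives
$$\begin{aligned}v^2\cdot D^2Q_z(v,v)&=x^2(\tfrac32C^2+\tfrac52S^2)-2xyCS-y^2(\tfrac52C^4+\tfrac{19}2C^2S^2),\\B(z,v)&=x^2(\tfrac32C^2+\tfrac52S^2)-2xyCS+y^2(\tfrac52C^2+\tfrac32S^2).\end{aligned}$$
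Hence
$$v^2\cdot D^2Q_z(v,v)\le B(z,v),\qquad B(z,v)\ge\tfrac32|z|^2.\tag{9}$$

Fix $\varepsilon\in(0,1)$. For small $\gamma>0$, choose a smooth $\chi:\mathbb C\to[0,1-\varepsilon]$ that equals $1-\varepsilon$ near $0$, vanishes for $|z|\ge\gamma$, and satisfies $|z|\|D\chi\|+|z|^2\|D^2\chi\|\le\gamma$. A slowly varying function of $\log|z|$ will do. Let
$$W(z)=z^2/2+\chi(z)Q(z).$$

**Lemma 7.** If $\gamma$ is small enough, every $(a,b)\in\mathbb C^2$ with $|a|^2+|b|^2<1$ has a unique nearest point on the graph of $W$.

*Proof.* The function $E(z)=\frac12|z-a|^2+\frac12|W(z)-b|^2$ tends to infinity with $|z|$. It suffices to show that all its critical points are nondegenerate minima. Their basins under the negative gradient flow then partition the plane into open sets, so there is only one.

The second derivative of $E$ in a unit direction $v$ is
$$H=1+|DWv|^2+(W-b)\cdot D^2W(v,v).$$
For $z=0$ or $|z|\ge\gamma$, it equals $1-b\cdot v^2+|z|^2+\frac12z^2\cdot v^2>0$.

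Now let $z$ be a critical point with $0<|z|<\gamma$, and put $s=|b-v^2|$. All implied constants in this proof are absolute. We have $D^2(\chi Q)=\chi D^2Q+O(\gamma|z|^2)$, so
$$H=1-b\cdot v^2+|z|^2+\tfrac12z^2\cdot v^2-\chi\,v^2\cdot D^2Q(v,v)+O\big((s+\gamma)|z|^2\big).$$
The critical point equation gives
$$a=z+DW^{\mathsf T}(W-b)=z-\bar zv^2+O(s|z|+|z|^3).$$
Consequently
$$1-b\cdot v^2=\tfrac12s^2+\tfrac12(1-|b|^2)\ge\tfrac12s^2+\tfrac12|a|^2=\tfrac12s^2+|z|^2-z^2\cdot v^2+O\big((s+\gamma)|z|^2\big).$$
Combine these estimates with (9), and use $\frac12s^2-O(s|z|^2)\ge-O(|z|^4)$. This gives
$$H\ge\tfrac12s^2+(1-\chi)B-O\big((s+\gamma)|z|^2\big)\ge\big(\tfrac32\varepsilon-O(\gamma)\big)|z|^2,$$
which is positive for small $\gamma$. ∎

The same uniqueness holds for
$$\Sigma_0=\{(z,\zeta,W(z)):z\in\mathbb C,\ \zeta\in\mathbb R^{k-2}\}\subset\mathbb R^{k+2}\subset\mathbb R^d.$$
To make the example compact, take a smooth flattened $k$-sphere that agrees with $\mathbb R^k\times\{0\}$ in a large ball about $0$. Apply the diffeomorphism $(z,\zeta,w)\mapsto(z,\zeta,w+W(z))$. The image $\Sigma$ agrees with $\Sigma_0$ in the ball of radius $2$ about $0$. That ball contains all nearest points to points of $F$, so $\mathrm{lfs}(0)\ge1$.

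Let $p=0$ and $q=(x,0,W(x))$ for small real $x>0$. Then $\delta:=|q|=x+x^3/8+O(x^5)$. The space $T_q$ contains the vector $\big(i,\,0,\,i(x+\frac23(1-\varepsilon)x^3)\big)$. Its angle with $T_p=\mathbb R^k\times\{0\}$ is
$$\arctan\big(x+\tfrac23(1-\varepsilon)x^3\big)=\delta+\big(\tfrac5{24}-\tfrac23\varepsilon\big)\delta^3+O(\delta^5).$$
Since $\varepsilon$ was arbitrary, $\liminf_{\delta\to0}(\Theta_{k,d}(\delta)-\delta)/\delta^3\ge5/24$. This completes the proof of Theorem 1. ∎

## 6. Triangle normals

Gradient bounds proportional to the circumradius are well known in finite element theory [7, 8]. We need the following explicit form.

**Lemma 8.** Suppose $f:\tau\to\mathbb R$ vanishes at the vertices and has a $K$-Lipschitz gradient in the plane of $\tau$. Then $|\nabla f|\le K(R+h/2)$ on $\tau$.

*Proof.* Let $x\in\tau$ and let $o$ be the centroid. Label the vertices $a,b,c$ so that $x$ lies in the triangle $abo$.

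Let $G_1$ and $G_2$ be the means of $\nabla f$ on the edges $ab$ and $ac$. Since $f$ vanishes at the vertices, $G_1\perp ab$ and $G_2\perp ac$. Pairing $a+t(b-a)$ with $a+t(c-a)$ gives
$$|G_1-G_2|\le K|b-c|/2=KR\sin\alpha,$$
where $\alpha$ is the angle at $a$. If $e$ is the unit direction of $ac$, then $|G_1|\sin\alpha=|G_1\cdot e|=|(G_1-G_2)\cdot e|$. Hence $|G_1|\le KR$.

Next, $|\nabla f(x)-G_1|\le K\mu(x)$, where $\mu(x)$ is the mean distance from $x$ to the points of $ab$. The function $\mu$ is convex, and $\mu(a)=\mu(b)\le h/2$. The mean squared distance from $o$ to the points of $ab$ is
$$\frac{|a-b|^2+|b-c|^2+|c-a|^2}{18}\le\frac{h^2}6,$$
so $\mu(o)\le h/2$ as well. Thus $\mu(x)\le h/2$. ∎

*Proof of Theorem 2(a).* Let $f$ be the signed distance to $\Sigma$ and let $D=\operatorname{dist}(\tau,M)$. Write $y\in\tau$ as $\tilde y+sn$ with $n=n_{\tilde y}$. Lemma 3 applies with $\rho=D$. So $I-sA_n$ is invertible, and $f$ is smooth near $y$ by the inverse function theorem.

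Differentiating $\nabla f(\tilde y+sn)=n$ shows that $D^2f$ vanishes on $n$ and equals $-A_n(I-sA_n)^{-1}$ on $T_{\tilde y}$. Hence $\|D^2f\|\le1/D$ on $\tau$. The gradient of $f|_\tau$ at $x$ has length $\sin\theta$, so Lemma 8 gives the first claim.

Now assume (1). For $y=\sum\lambda_iv_i\in\tau$ and $z\in M$,
$$|y-z|^2=\sum\lambda_i|v_i-z|^2-\sum\lambda_i|v_i-y|^2\ge R^2/\kappa^2-R^2,$$
because the last sum is $R^2$ minus the squared distance from $y$ to the circumcentre. Together with $h\le2R$, this gives the second claim. ∎

*Proof of Theorem 2(b).* Normalize $\tilde x=0$ and $L=1$, and write $T=T_0$, $N=N_0$. Then $x\in N$. Define $\delta\in(0,1)$ by $\delta^2-\delta^4/4=h^2$, and put $c=(1-\delta^2/4)^{-1/2}$. Then $\delta=ch$, $\delta^2\le2-\sqrt3$, and $c^2<1.08$. The angle $\omega=\eta_*(\delta)$ satisfies $\omega\le c\arcsin\delta<\pi/2$, so $\sin\omega\le c\delta=c^2h$.

Let $\Sigma'=\{y\in\Sigma\cap F:|P_Ty|\le h\}$. By Lemma 4, its points satisfy $|y|^2-|y|^4/4\le h^2$, so $|y|\le\delta$ and $\Sigma'$ is compact. By Theorem 1, its tangent spaces are within angle $\omega$ of $T$. Thus $P_T$ is a local homeomorphism, and hence a covering map, from $\Sigma'$ to the closed ball of radius $h$ in $T$. The fibre over $0$ is $\{0\}$ by Lemma 4. So $\Sigma'$ is the graph of a smooth $N$-valued function $\varphi$ on that ball.

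Some vertex is at distance less than $h$ from $x$, so $|x|<h$. Every $y\in\tau$ therefore has $|y|<2h\le1$ and $|P_Ty|=|P_T(y-x)|\le h$. In particular, the vertices lie in $\Sigma'$. For a unit vector $n\in N$, the function
$$f(y)=n\cdot\big(y-\varphi(P_Ty)\big)$$
vanishes at the vertices and has $\nabla f(x)=n$.

At a point of the graph, $\nu=\nabla f$ is normal to $\Sigma$ and $P_N\nu=n$, so $|\nu|\le\sec\omega$. For a unit vector $v\in T$, the tangent vector $V=v+D\varphi\,v$ has $|V|\le\sec\omega$. Since $n\cdot D^2\varphi(v,v)=\nu\cdot\mathrm{II}(V,V)$, Lemma 4 gives
$$\|D^2f\|\le\frac1{(1-\delta^2)\cos^3\omega}\le\frac1{1-(c^2+\frac32c^4)h^2}\le\frac1{1-3h^2}.$$
By Lemma 8, the projection of $n$ onto the plane of $\tau$ has length at most $(R+h/2)/(1-3h^2)$. The maximum of this length over $n$ is $\sin\theta$. ∎

*Proof of Theorem 2(c).* Each vertex is within $2h\le4R$ of $\tilde x$, and lfs is $1$-Lipschitz. So (1) gives $L\ge R/\kappa-4R$, and part (b) gives $\theta\le2\kappa+O(\kappa^2)$.

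For the lower bound, take $0<\delta<2\kappa/(1+2\kappa)$, so that $\delta/2<\kappa(1-\delta)$. Use Proposition 5 in $\mathbb R^{k+1}\subset\mathbb R^d$ with $\sin t_0=\delta$, $p=0$ and $q=\delta e_1$. Let $q'\in\Sigma$ approach $q$ along the tangent direction $w=(\cos t_0)e_2-(\sin t_0)e_3$.

Since $w\perp e_1$, the circumradius of $pqq'$ tends to $\delta/2$. The local feature size at each vertex is at least $1-\delta-o(1)$, so (1) eventually holds. The plane of the triangle tends to $\operatorname{span}(e_1,w)$, which makes the angle $t_0$ with $T_p$. The supremum of $\sin\theta$ is therefore at least $2\kappa/(1+2\kappa)$. ∎

**Comparison with (2).** The bound (2) is at least $\arcsin2\kappa+\arcsin\kappa$. This sum is below $\pi/2$ exactly when $5\kappa^2<1$. In that range $(1-4\kappa^2)(1-\kappa^2)>4\kappa^4$, so the sine of the sum satisfies
$$2\kappa\sqrt{1-\kappa^2}+\kappa\sqrt{1-4\kappa^2}>\frac{2\kappa}{\sqrt{1-\kappa^2}}.$$
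Thus Theorem 2(a) improves (2) throughout its nontrivial range.

**Restricted Delaunay triangles.** A finite set $V\subset\Sigma$ is an *$\epsilon$-sample* if every $u\in\Sigma$ is within $\epsilon\,\mathrm{lfs}(u)$ of $V$. The vertices of a restricted Delaunay triangle [4] are all nearest sample points to some $u\in\Sigma$. Hence $R\le\epsilon\,\mathrm{lfs}(u)$ and $\operatorname{dist}(\tau,M)\ge(1-\epsilon)\,\mathrm{lfs}(u)$. On a hypersurface with $\epsilon<1$, Theorem 2(a) gives
$$\sin\angle(\tau,T_{\tilde x})\le\frac{2\epsilon}{1-\epsilon}\qquad\text{for all }x\in\tau.$$
For a $0.2$-sample the normal error is therefore at most $30^\circ$, compared with $47.95^\circ$ in [6].

## References

1. N. Amenta and T. K. Dey, *Normal variation for adaptive feature size*, manuscript, 2007.
2. J.-D. Boissonnat, A. Lieutier and M. Wintraecken, *The reach, metric distortion, geodesic convexity and the variation of tangent spaces*, J. Appl. Comput. Topol. 3 (2019), 29–58.
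3. L. Caffarelli, M. Feldman and R. McCann, *Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs*, J. Amer. Math. Soc. 15 (2002), 1–26.
4. H. Edelsbrunner and N. R. Shah, *Triangulating topological spaces*, Internat. J. Comput. Geom. Appl. 7 (1997), 365–378.
5. H. Federer, *Curvature measures*, Trans. Amer. Math. Soc. 93 (1959), 418–491.
6. M. Khoury and J. R. Shewchuk, *Approximation bounds for interpolation and normals on triangulated surfaces and manifolds*, arXiv:1911.03424.
7. K. Kobayashi and T. Tsuchiya, *A priori error estimates for Lagrange interpolation on triangles*, Appl. Math. 60 (2015), 485–499.
8. V. Kučera, *Several notes on the circumradius condition*, Appl. Math. 61 (2016), 287–298.
9. A. Lieutier and M. Wintraecken, *Manifolds of positive reach, differentiability, tangent variation, and attaining the reach*, SoCG 2026; arXiv:2412.04906.
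10. *Improved sampling bounds for restricted Delaunay triangulations via sphere sections*, arXiv:2612.03191.
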